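\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newcommand{\ba}{\backslash}
\newcommand{\cl}{{\rm cl}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}

\title[Extensions in the guts of a separation]{Extending a matroid in the guts of a separation of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oxley proved that a point can be added where two strands meet in the guts of a $3$-separation unless a V\'amos-like configuration is present. We treat the same problem for a $j$-dimensional subspace of the guts of an exact $(k+1)$-separation, for all $j$ and $k$. When $k-j=1$, Oxley's theorem holds in every order: the only obstruction is displayed by a single circuit, and the extension is essentially unique. When $k-j=2$, we determine all the obstructions; they involve paths of unbounded length. When $k-j\ge 3$, deciding whether the extension exists is P-complete for $j=1$ and NP-complete for $j\ge 2$, even in bounded rank.
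\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For notation and terms not defined here, see~\cite{oxbook}. If two sets $X$ and $Y$ in a representable matroid have local connectivity $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)=j$, then $j$ independent elements can be added to both of their closures. The V\'amos matroid shows that this fails for general matroids, even when $j=1$ and the sets lie on opposite sides of a $3$-separation.

Let $(A,B)$ be a partition of the ground set $E$ of a matroid $M$, and let $k=\sqcap(A,B)$. An {\it $A$-strand} is a set $A'\subseteq A$ that is minimal subject to $\sqcap(A',B)=1$, and {\it $B$-strands} are defined in the same way. Oxley~\cite{oxext} proved the following result, which Geelen had conjectured.

\begin{theorem}[Oxley]
\label{oxley}
Let $k=2$, and let $A_0$ and $B_0$ be an $A$-strand and a $B$-strand with $\sqcap(A_0,B_0)=1$. At most one extension of $M$ by an element $p$ has $A_0\cup p$ and $B_0\cup p$ as circuits. There is no such extension precisely when, for some further $A$-strand $A_1$ and $B$-strand $B_1$, exactly two of the numbers $\sqcap(A_0,B_1)$, $\sqcap(A_1,B_0)$, $\sqcap(A_1,B_1)$ equal one.
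\end{theorem}

Our aim is to remove the restriction on $k$. A point of the guts line is also a hyperplane of that line, so there is more than one way to pose the question, and we allow subspaces of every dimension. Sets $A_0\subseteq A$ and $B_0\subseteq B$ form a {\it matched pair} if
$$\sqcap(A_0,B)=\sqcap(A,B_0)=\sqcap(A_0,B_0).$$
The common value $j$ is the {\it dimension} of the pair, and $c=k-j$ is its {\it codimension}. A {\it meet extension} for the pair is an extension of $M$ by an independent set $P$ of $j$ new elements with $P\subseteq\cl(A_0)\cap\cl(B_0)$. Such an extension supplies a common information for the pair in the sense of~\cite{bfp}. If $j=1$ and $A_0$ and $B_0$ are strands, then the meet extensions are those in which $A_0\cup p$ and $B_0\cup p$ are circuits. Thus Theorem~\ref{oxley} is the case $j=c=1$. When $c=0$, a meet extension always exists, by the guts extension of Geelen, Gerards, and Whittle~\cite{ggw}; see~\cite{enr} for a recent generalization of that construction.

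Call an $A$-strand $A'$ {\it special} if $\sqcap(A',B_0)=1$, and a $B$-strand $B'$ {\it special} if $\sqcap(A_0,B')=1$. Our first main result extends Theorem~\ref{oxley} to separations of all orders.

\begin{theorem}
\label{one}
A matched pair of codimension one has a meet extension if and only if there is no circuit $C$ and element $e$ of $C$ such that $C$ contains a non-special strand but $C-e$ does not. In this case, there is exactly one meet extension in which the elements of $P$ are clones.
\end{theorem}

The second deals with codimension two, and so includes the addition of a point to the guts of a $4$-separation. For $Z\subseteq E$, let
$$\alpha(Z)=\sqcap(Z\cap A,B)-\sqcap(Z\cap A,B_0),\qquad
\beta(Z)=\sqcap(A,Z\cap B)-\sqcap(A_0,Z\cap B),$$
and let $h(Z)=\alpha(Z)+\beta(Z)$. Informally, $\alpha$ and $\beta$ measure how much of the guts the two parts of $Z$ span modulo $P$. Let $\Gamma$ be the graph whose vertices are the sets $Z$ with $\alpha(Z)=\beta(Z)=1$, two being adjacent when one contains the other. A vertex is {\it tied} if its component has a vertex of the form $\cl(Y)$ with $h(Y)=1$.

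\begin{theorem}
\label{two}
A matched pair of codimension two has a meet extension if and only if
\begin{itemize}
\item[(i)] $\max\{\alpha(\cl(Z)),\beta(\cl(Z))\}\le h(Z)$ for all $Z\subseteq E$;
\item[(ii)] $h(\cl(Z))=2$ for every tied set $Z$; and
\item[(iii)] there is no set $Z$ and elements $e$ and $f$ such that $h(Z)=1$, both $Z\cup e$ and $Z\cup f$ are tied, and $h(Z\cup\{e,f\})=3$.
\end{itemize}
In this case, there is a unique freest meet extension.
\end{theorem}

One would like a bounded obstruction, as in Theorem~\ref{one}, in every codimension. In codimension one, a failure is visible on $A_0\cup B_0$ together with at most $3r(M)+1$ other elements, namely $C$ and bases of $A$ and $B$. Nothing like this holds in any larger codimension.

\begin{theorem}
\label{long}
For all $j\ge1$, $c\ge 2$, and $n\ge 1$, some matroid $M$ of rank $j+c+5$ has a matched pair $(A_0,B_0)$ of dimension $j$ and codimension $c$ that has no meet extension in $M$, but has one in $M|(A_0\cup B_0\cup Z)$ whenever $|Z|\le n$.
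\end{theorem}

Our last result covers the remaining range.

\begin{theorem}
\label{hard}
Fix positive integers $j$ and $c$. Consider the problem of deciding whether a matched pair of dimension $j$ and codimension $c$ has a meet extension, where the matroid is given by the list of its independent sets. This problem is
\begin{itemize}
\item[(i)] solvable in polynomial time if $c\le 2$;
\item[(ii)] P-complete under logarithmic-space reductions if $c\ge3$ and $j=1$; and
\item[(iii)] NP-complete if $c\ge 3$ and $j\ge2$.
\end{itemize}
The hardness in {\rm (ii)} and {\rm (iii)} holds for matroids of rank $j+c+4$.
\end{theorem}

Hence, unless ${\rm NP}={\rm coNP}$, no theorem with efficiently checkable obstructions exists in case (iii). Unless ${\rm P}={\rm NL}$, case (ii) cannot be decided by searching for paths in a graph constructible in logarithmic space.

Section~\ref{prelim} translates the problem into one about quotients. Theorems~\ref{one} and~\ref{two} are proved in Section~\ref{main}, without using Theorem~\ref{oxley}. Section~\ref{construct} gives a construction, from which Theorems~\ref{long} and~\ref{hard} are derived in Section~\ref{higher}.

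\section{Preliminaries}
\label{prelim}

By Whitney's axioms~\cite{whitney}, an integer-valued function $\rho$ on the subsets of $E$ with $\rho(\emptyset)=0$ is a matroid rank function if and only if, for all $Z$, $e$, and $f$,
\begin{itemize}
\item[(R1)] $0\le\rho(Z\cup e)-\rho(Z)\le 1$; and
\item[(R2)] if $\rho(Z\cup e)=\rho(Z\cup f)=\rho(Z)$, then $\rho(Z\cup\{e,f\})=\rho(Z)$.
\end{itemize}
Each instance of these axioms involves only one {\it square}, that is, one collection of the form $\{Z,Z\cup e,Z\cup f,Z\cup\{e,f\}\}$.

A matroid $N$ on $E$ is a {\it quotient} of $M$ if $\cl_M(Z)\subseteq\cl_N(Z)$ for all $Z$ or, equivalently, if $r_M-r_N$ is increasing~\cite[Proposition 7.3.6]{oxbook}. Every matroid $N$ on $E$ is a quotient of $(N|A)\oplus(N|B)$ and has $(N/B)\oplus(N/A)$ as a quotient. We shall use the Higgs lift~\cite{higgs}; see also~\cite{bs}.

\begin{lemma}
\label{lift}
If $N$ is a quotient of $W$ and $j\ge 0$, then $\min\{r_W,r_N+j\}$ is the rank function of a matroid that has $N$ as a quotient.
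\end{lemma}

For the rest of the section, $(A_0,B_0)$ is a matched pair of dimension $j$ and codimension $c$. A {\it witness} is a quotient $N$ of $M$ such that $r_M-r_N$ takes the value $j$ on each of $A_0$, $B_0$, and $E$. The extension in the next lemma is Higgs's major of this quotient.

\begin{lemma}
\label{witness}
If $M'$ is a meet extension, then $M'/P$ is a witness. Conversely, if $N$ is a witness, then
\begin{equation}
\label{major}
r(Z\cup P')=\min\{r_M(Z)+|P'|,\ r_N(Z)+j\}\qquad(Z\subseteq E,\ P'\subseteq P)
\end{equation}
defines a meet extension $M'$ with $M'/P=N$. Among the meet extensions with this contraction, it is the freest, and it is the only one in which the elements of $P$ are clones.
\end{lemma}

\begin{proof}
The first assertion holds because each of $A_0$, $B_0$, and $E$ spans $P$. For the converse, Lemma~\ref{lift} applied to $N\oplus U_{0,j}$ and $M\oplus U_{j,j}$ shows that (\ref{major}) is a rank function. As $0\le r_M-r_N\le j$, we have $r(Z)=r_M(Z)$ and $r(Z\cup P)=r_N(Z)+j$. Thus we have a meet extension with $M'/P=N$, and the elements of $P$ are clones in it.

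In any meet extension with contraction $N$, the right side of (\ref{major}) is an upper bound for $r(Z\cup P')$. Suppose that the elements of $P$ are clones and that $r(Z\cup P')<r(Z)+|P'|$. Then $Z\cup(P'-p)$ spans $p$ for some $p$ in $P'$, so it spans every element of $P-P'$. Hence $r(Z\cup P')=r(Z\cup P)=r_N(Z)+j$, and (\ref{major}) holds.
\end{proof}

\begin{lemma}
\label{sides}
Let $N$ be a witness. If $r_N(Y)=r_M(Y)-j$ and $Y\subseteq Z$, then $r_N(Z)=r_M(Z)-j$. Moreover,
$$N/B=M/B,\quad N/A=M/A,\quad N|A=(M/B_0)|A,\quad N|B=(M/A_0)|B.$$
\end{lemma}

\begin{proof}
The first assertion holds since $r_M-r_N$ is increasing and at most $j$. It gives $N/B_0=M/B_0$, and so $N/B=M/B$. It also gives $\sqcap_N(A,B_0)=\sqcap_M(A,B_0)-j=0$, whence $N|A=(N/B_0)|A$. The other two equations follow by symmetry.
\end{proof}

Now let
$$Q=(M/B)\oplus(M/A)\qquad\text{and}\qquad D=((M/B_0)|A)\oplus((M/A_0)|B).$$
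Then $Q$ is a quotient of both $M$ and $D$, and $r_D-r_Q=h$. Consequently $\alpha$ and $\beta$ are increasing, and they take values in $\{0,1,\dots,c\}$ with $\alpha(A)=\beta(B)=c$. Adding an element to a set increases $h$ by at most one, and can increase $h$ only if it leaves $r_Q$ unchanged. Closures without subscripts are taken in $M$.

\begin{lemma}
\label{nu}
The rank functions of the witnesses are exactly the functions $r_Q+\nu$, where $\nu$ is integer-valued and, for all $Z$, $e$, and $f$,
\begin{itemize}
\item[(W1)] $\max\{\alpha(Z),\beta(Z)\}\le\nu(Z)\le\min\{c,h(Z)\}$;
\item[(W2)] $0\le\nu(Z\cup e)-\nu(Z)\le h(Z\cup e)-h(Z)$;
\item[(W3)] $\nu(\cl(Z))=\nu(Z)$; and
\item[(W4)] if $h(Z\cup\{e,f\})=h(Z)+2$ and $\nu(Z\cup e)=\nu(Z\cup f)=\nu(Z)$, then $\nu(Z\cup\{e,f\})=\nu(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be a witness and let $\nu=r_N-r_Q$. By Lemma~\ref{sides}, $N$ is a quotient of $D$ and has $Q$ as a quotient, so (W2) holds. Also $\nu$ agrees with $\alpha$ on subsets of $A$ and with $\beta$ on subsets of $B$. As $r(Q)=r(M)-k$, we have $\nu(E)=c$, and (W1) follows. Both $N$ and $Q$ are quotients of $M$, so (W3) holds. In (W4), $r_Q$ is constant on the square, so the conclusion is (R2) for $N$.

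Conversely, let $\nu$ satisfy (W1)--(W4), and let $\rho=r_Q+\nu$. Then $\rho(\emptyset)=0$. By (W2), each increment of $\rho$ lies between the corresponding increments of $r_Q$ and $r_D$, so (R1) holds. Suppose that $\rho(Z\cup e)=\rho(Z\cup f)=\rho(Z)$. Then $\nu$ takes a single value on these three sets, and $r_Q$ is constant on the whole square. If $h(Z\cup\{e,f\})=h(Z)+2$, then (W4) gives (R2). Otherwise, the submodularity of $r_D$ implies that $h(Z\cup\{e,f\})$ equals $h(Z\cup e)$ or $h(Z\cup f)$, and (W2) gives (R2).

Thus $\rho$ is the rank function of a matroid $N$. By (W3), $\rho(\cl(Z))=\rho(Z)$ for all $Z$, so $N$ is a quotient of $M$. By (W1), $\rho(E)=r(M)-k+c=r(M)-j$, and $\rho(A_0)=r_D(A_0)=r_M(A_0)-j$. The same holds for $B_0$, so $N$ is a witness.
\end{proof}

\begin{lemma}
\label{special}
A set $Z$ has $h(Z)=0$ if and only if every strand contained in $Z$ is special.
\end{lemma}

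\begin{proof}
We have $h(Z)=0$ if and only if $D|Z=Q|Z$, that is, if and only if every circuit of $Q|Z$ is dependent in $D$. Since $\sqcap(X,B)=r_M(X)-r_{M/B}(X)$ for $X\subseteq A$, the $A$-strands are the circuits of $M/B$ that are independent in $M$. The other circuits of $M/B$ are dependent in $M$, and hence in $D$. An $A$-strand is dependent in $M/B_0$ exactly when it is special. The same applies to $B$.
\end{proof}

\section{The Proofs of the Main Results}
\label{main}

Both characterizations come from solving the conditions of Lemma~\ref{nu}.

\begin{proof}[Proof of Theorem~\ref{one}]
As $c=1$, the only function satisfying (W1) is $\nu=\min\{1,h\}$. It satisfies (W2). It also satisfies (W4), whose hypotheses force $\nu(Z)=1$. So there is at most one witness, and there is one if and only if $h(Z)=0$ always implies $h(\cl(Z))=0$.

By Lemma~\ref{special}, a circuit $C$ and element $e$ as in the theorem violate this implication with $Z=C-e$. Conversely, suppose the implication fails. Adding the elements of a closure one at a time, we find a set $Z$ and an element $e$ of $\cl(Z)-Z$ with $h(Z)=0<h(Z\cup e)$. Then $e\notin\cl_D(Z)$. Take a circuit $C$ of $M$ with $e\in C\subseteq Z\cup e$. Then $e\in\cl_Q(C-e)$ and $e\notin\cl_D(C-e)$, so $h(C-e)=0<h(C)$. The theorem now follows from Lemmas~\ref{special} and~\ref{witness}.
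\end{proof}

When $k=2$, the circuit $C$ yields Oxley's configuration as follows. Assume that $e\in B$, and let $X=C\cap A$ and $Y=C\cap B$. Since $e\notin\cl_D(C-e)$, the set $X$ is non-empty. Thus $X$ and $Y$ are independent in $M$ and are unions of circuits of $Q$. As $\alpha(X)=0$, we have $\sqcap(X,B)=\sqcap(X,B_0)=1$, so $X$ is a special strand $A_1$. If $\sqcap(A,Y)=1$, then $Y$ is a non-special strand $B_1$ with $\sqcap(A_1,B_1)=1$. Otherwise $Y-e$ contains a strand $B_1$, which is special and has $\sqcap(A_1,B_1)=0$. In each case, exactly two of the three numbers in Theorem~\ref{oxley} equal one, and this forces $A_1\ne A_0$ and $B_1\ne B_0$.

\begin{proof}[Proof of Theorem~\ref{two}]
Suppose first that $\nu$ satisfies (W1)--(W4). Then (i) follows from (W1) and (W3). If $h(Y)=1$, then $\nu(\cl(Y))=\nu(Y)=1$. By (W2), $\nu$ is constant on each component of $\Gamma$. Hence
\begin{equation}
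\label{tied}
\nu(Z)=1\quad\text{for every tied set }Z.
\end{equation}
For such a set, $\nu(\cl(Z))=1$, so (W1) gives (ii). If (iii) fails, then (\ref{tied}) and (W4) give $\nu(Z\cup\{e,f\})=1$. But $\alpha$ or $\beta$ equals two on this set, contradicting (W1).

Now assume (i)--(iii), and define
$$\nu^*(Z)=\begin{cases}1&\text{if $Z$ is tied;}\\ \min\{2,h(Z)\}&\text{otherwise.}\end{cases}$$
Clearly (W1) holds. If $h(Z\cup e)=h(Z)$, then $\alpha$ and $\beta$ are unchanged by adding $e$, so both or neither of $Z$ and $Z\cup e$ are tied. If $h(Z\cup e)=h(Z)+1$, then $\nu^*$ increases by zero or one. Thus (W2) holds.

For (W3), there is nothing to prove when $\nu^*(Z)=2$. If $h(Z)=0$, then $h(\cl(Z))=0$ by (i). If $h(Z)=1$, then, by (i), either $h(\cl(Z))=1$, or $\cl(Z)$ is a vertex of $\Gamma$ and is therefore tied. If $Z$ is tied, then $\cl(Z)$ is tied by (ii). Thus (W3) holds.

Under the hypotheses of (W4), $\nu^*(Z)\neq0$, and the conclusion is clear if $\nu^*(Z)=2$. If $\nu^*(Z)=1$, then $h$ is at least two on $Z\cup e$ and $Z\cup f$, so both sets are tied and $h(Z)=1$. This contradicts (iii). We conclude that $r_Q+\nu^*$ is the rank function of a witness.

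Finally, (W1) and (\ref{tied}) show that $\nu\le\nu^*$ for every witness. By Lemma~\ref{witness}, the extension that (\ref{major}) associates with $\nu^*$ is the freest meet extension.
\end{proof}

\section{A Construction}
\label{construct}

In this section we build matched pairs whose witnesses encode incidences between points and lines in a plane. The first lemma is a form of the familiar description of a matroid by its cyclic flats~\cite{bdm}.

\begin{lemma}
\label{minform}
Let $\cZ$ be a collection of subsets of $E$ with non-negative integer weights $\omega(F)$, where $\emptyset\in\cZ$ and $\omega(\emptyset)=0$. Let
\begin{equation}
\label{min}
r(Z)=\min\{\omega(F)+|Z-F|:F\in\cZ\}.
\end{equation}
Then $r$ is a matroid rank function provided all incomparable $F$ and $F'$ in $\cZ$ satisfy
\begin{equation}
\label{pair}
r(F\cup F')+r(F\cap F')\le\omega(F)+\omega(F').
\end{equation}
\end{lemma}

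\begin{proof}
The function $r$ is increasing, $r(\emptyset)=0$, and $r(Z)\le r(Y)+|Z-Y|$ for all $Y$ and $Z$. Also (\ref{pair}) is automatic for comparable sets. Submodularity follows by choosing $F$ and $F'$ that attain the minima for $Z$ and $Z'$, and using
$$|(Z\cup Z')-(F\cup F')|+|(Z\cap Z')-(F\cap F')|\le|Z-F|+|Z'-F'|.\qedhere$$
\end{proof}

Fix $j$ in $\{1,2\}$. A {\it scheme} consists of two disjoint sets $A$ and $B$, its {\it sides}, with the following structure. The side $A$ is the union of
\begin{itemize}
\item a non-empty family of disjoint $3$-element sets, called {\it nodes};
\item a family of sets called {\it blocks}; and
\item a $(j+2)$-element set $A_0$ that meets no node or block.
\end{itemize}
A block is either {\it thin}, being the union of two nodes, or {\it thick}, being the union of one node and $j+1$ elements that lie in no node and in no other block. The side $B$ is formed in the same way from its nodes, its blocks, and a set $B_0$. Note that two distinct blocks are disjoint or meet in a node. Let $E=A\cup B$.

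Let $\cZ_A$ consist of $\emptyset$, $A_0$, the blocks in $A$, and $A$, with weights $0$, $2$, $4$, and $5$, respectively. For $A_0$ and a block, (\ref{pair}) follows from $5+0\le 6$, and for two blocks it follows from $5+3\le 8$. So we obtain a rank-$5$ matroid $N_A$ on $A$. In it, $A_0$ has rank $2$, nodes have rank $3$, blocks have rank $4$, and the union of any two blocks is spanning. Define $\cZ_B$ and $N_B$ likewise, and let
$$r_0(Z)=\min\{7,\ r_{N_A}(Z\cap A)+r_{N_B}(Z\cap B)\}.$$
This is a matroid rank function. It is given by (\ref{min}) for the collection $\cZ_0$ of sets $F_A\cup F_B$ with $F_A\in\cZ_A$ and $F_B\in\cZ_B$, where the weight is $\omega(F_A)+\omega(F_B)$ except that $E$ has weight $7$.

Consider a symmetric relation $\sim$ that relates some nodes and blocks of $A$ to some nodes and blocks of $B$. It is {\it admissible} if the following hold, where $x$ and $y$ denote nodes, $K$ and $L$ denote blocks, and the sides may be taken in either order.
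\begin{itemize}
\item[(A1)] If $x\sim y$ and $x\subseteq K$, or if $K\sim L$ and $y\subseteq L$, then $K\sim y$.
\item[(A2)] If two distinct blocks containing $x$ are both related to $J$, then $J$ is a node and $x\sim J$.
\item[(A3)] If $x\subseteq K$, $y\subseteq L$, $K\sim y$, and $x\sim L$, then $x\sim y$ or $K\sim L$.
\item[(A4)] If $K\sim L$, then both blocks are thin and $j=2$.
\end{itemize}
A {\it join} is the union of two related sets. It has weight $5$ if both are nodes, and weight $6$ otherwise.

\begin{lemma}
\label{glue}
If $\sim$ is admissible, then {\rm (\ref{min})}, applied to $\cZ_0$ together with the joins, defines a rank-$7$ matroid $N_\sim$ with $N_\sim|A=N_A$ and $N_\sim|B=N_B$.
\end{lemma}

\begin{proof}
As $r\le r_0$, inequality (\ref{pair}) holds for two members of $\cZ_0$. So let $F$ be a join, and let $F'$ be incomparable with $F$. Since $r\le 7$, we are done whenever
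\begin{equation}
\label{easy}
\omega(F)+\omega(F')\ge 7+r(F\cap F').
\end{equation}
This holds if $\omega(F')\ge7$ or $F\cap F'=\emptyset$, so assume that neither occurs.

Suppose $F'\in\cZ_0$. By symmetry, $F'$ is $K$, $K\cup B_0$, or $A$, where $K$ is a block in $A$. Thus $F\cap F'$ is a node or a block. If it is a block, then $\omega(F)=6$ and $\omega(F')\ge5$, so (\ref{easy}) holds. If it is a node, then (\ref{easy}) holds unless $F=x\cup y$ and $F'=K$, for nodes $x$ and $y$ with $x\subseteq K$. In that case, $r(F\cup F')\le 6$ by (A1), and (\ref{pair}) follows.

Now suppose $F'$ is a join. If $F\cap F'$ lies in one side, then it is a node, or it is a block and both weights are $6$; either way, (\ref{easy}) holds. So assume that $F\cap F'$ contains nodes $x\subseteq A$ and $y\subseteq B$. By incomparability, both weights are $6$.

If $F\cap A$ and $F'\cap A$ are distinct blocks, then both are related to $y$, by (A1). By (A2), $x\sim y$, and $F\cap B$ and $F'\cap B$ are not the same block. Hence $F\cap F'=x\cup y$. This set has rank at most $5$, so (\ref{easy}) holds. The same argument applies with the sides interchanged. The only remaining possibility is that $\{F,F'\}=\{K\cup y,\,x\cup L\}$ with $x\subseteq K$ and $y\subseteq L$. Then (A3) gives $r(F\cap F')\le5$ or $r(F\cup F')\le 6$, and either implies (\ref{pair}).

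Finally, a join avoids $A_0\cup B_0$, and its weight exceeds the $r_0$-rank of each of its two parts. So the joins do not affect the rank of $E$ or of any subset of one side.
\end{proof}

Let $U_A$ and $U_B$ be the unions of the nodes in $A$ and in $B$. Let $W$ be the direct sum of $N_A|U_A$, $N_B|U_B$, and the free matroid on the rest of $E$, and let $w$ be its rank function. Then every $N_\sim$ is a quotient of $W$. In $W$, nodes, thin blocks, and thick blocks have ranks $3$, $4$, and $4+j$.

A {\it mark} is the union of a thick block and a node from the other side. For a set $\Pi$ of marks, define
$$m_\Pi(Z)=\begin{cases}6+j&\text{if }Z\in\Pi;\\ \min\{w(Z),r_0(Z)+j\}&\text{otherwise.}\end{cases}$$
Every mark $F$ has $|F|=m_\emptyset(F)=7+j$. Let $\Pi(\sim)$ be the set of marks that are joins of $\sim$.

\begin{lemma}
\label{hide}
If $\sim$ is admissible, then $m_{\Pi(\sim)}=\min\{w,r_{N_\sim}+j\}$.
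\end{lemma}

\begin{proof}
On a set $Z$, the right side is the minimum of $m_\emptyset(Z)$ and the numbers $\omega(F)+j+|Z-F|$, where $F$ ranges over the joins. If $F$ is not a mark, then (A4) gives $w(F)\le\omega(F)+j$, so this number is at least $w(Z)$. If $F$ is a mark, then the number is at least $7+j$ when $Z\not\subseteq F$, is at least $|Z|$ when $Z\subsetneq F$, and equals $6+j$ when $Z=F$.
\end{proof}

\begin{lemma}
\label{encode}
For every set $\Pi$ of marks, $m_\Pi$ is the rank function of a matroid $M_\Pi$ of rank $7+j$ in which $(A_0,B_0)$ is a matched pair of dimension $j$ and codimension three. This pair has a meet extension if and only if $\Pi=\Pi(\sim)$ for some admissible relation $\sim$.
\end{lemma}

\begin{proof}
The empty relation is admissible, as is a relation consisting of a single pair formed by a thick block and a node. So, by Lemmas~\ref{hide} and~\ref{lift}, $m_\Pi$ is a rank function when $|\Pi|\le1$. Distinct marks have the same size, and each has at least two elements outside the other, so no square contains two marks. Hence (R1) and (R2) hold for every $\Pi$.

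We have $m_\Pi(A)=m_\Pi(B)=5+j$ and $m_\Pi(E)=7+j$. Moreover,
$$m_\Pi(X\cup B_0)=r_{N_A}(X)+2+j\qquad\text{for all }X\subseteq A,$$
and symmetrically. It follows that the pair is matched with the stated parameters, that $(M_\Pi/B_0)|A=N_A$, and that $(M_\Pi/A_0)|B=N_B$. If $\Pi=\Pi(\sim)$ with $\sim$ admissible, then $N_\sim$ is a witness, by Lemmas~\ref{hide} and~\ref{lift}.

Conversely, let $N$ be a witness. By Lemma~\ref{sides}, $N|A=N_A$ and $N|B=N_B$, and $r_N(A\cup y)=m_\Pi(A\cup y)-j=7$ for every node $y\subseteq B$. By submodularity, $r_N(X\cup y)\ge r_N(X)+2$ for all $X\subseteq A$. The same holds with the sides interchanged. Thus, for sets taken from opposite sides, the union of two nodes has rank $5$ or $6$ in $N$, while the union of a block with a node or block has rank $6$ or $7$. Relate two such sets when the smaller value occurs.

Then (A1) holds because a block has rank one more than each of its nodes. In (A2), the two blocks span their side, so submodularity gives $r_N(x\cup J)\le 6+6-7=5$, as required. In (A3), submodularity gives $r_N(K\cup L)+r_N(x\cup y)\le12$, as required. If one of $K$ and $L$ is thick, or if $j=1$, then $m_\Pi(K\cup L)=7+j$, so $r_N(K\cup L)=7$. This proves (A4).

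Lastly, a thick block $T$ has $r_N(T)=4=m_\Pi(T)-j$. By Lemma~\ref{sides}, $r_N(F)=m_\Pi(F)-j$ for every mark $F$. Hence $\Pi(\sim)=\Pi$.
\end{proof}

\section{Higher Codimension}
\label{higher}

The next lemma lets us work with the smallest relevant values of $j$ and $c$.

\begin{lemma}
\label{pad}
Let $(A_0,B_0)$ be a matched pair in $M$ of dimension $j$ and codimension $c$. Let $M^+$ be the direct sum of $M$ and a copy of $U_{1,2}$ on $\{a,b\}$, partitioned as $(A\cup a,B\cup b)$. In $M^+$, the pair $(A_0,B_0)$ has dimension $j$ and codimension $c+1$, while $(A_0\cup a,B_0\cup b)$ has dimension $j+1$ and codimension $c$. Each has a meet extension if and only if the original pair does.
\end{lemma}

\begin{proof}
The parameters, and the assertion about the first pair, are immediate. A meet extension for the original pair gives one for the second pair on adding $a$, $b$, and a new element as a parallel class. Conversely, by Lemma~\ref{sides}, $a$ and $b$ are loops in any witness for the second pair, and deleting them gives a witness for the original pair.
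\end{proof}

In each scheme below, the side $A$ is {\it based on} a simple graph $G$. This means that it has a node $x_v$ for each vertex $v$ and a thin block $x_u\cup x_v$ for each edge $uv$. Its thick blocks will be specified. The strategy of the next proof, in which one altered rank is hidden at the end of a long chain, is similar to that of Mayhew, Newman, and Whittle~\cite{mnw}.

\begin{proof}[Proof of Theorem~\ref{long}]
\setcounter{sublemma}{0}
We first take $j=1$ and $c=2$. Let $A$ be based on a graph $G$ with distinct vertices $s$ and $t$, and let it have thick blocks $S\supseteq x_s$ and $S'\supseteq x_t$. Let $B$ have one node $y$ and one block $T=y\cup\{b,b'\}$. For a union $I$ of vertex sets of components of $G$, relate $T$ to every node of $A$, and relate $y$ to the nodes $x_v$ with $v\in I$ and to the blocks containing these nodes. This relation is admissible. Let $N_I$ be the matroid that Lemma~\ref{glue} associates with it.

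Put $E'=A\cup T$. Obtain $N'_I$ from $N_I|(E'-b')$ by adding $b'$ in parallel with $b$. This is a quotient of $W|E'$, so $m'_I=\min\{w,r_{N'_I}+1\}$ is a matroid rank function on $E'$.

\begin{sublemma}
\label{indep}
The function $m'_I$ depends on $I$ only at $S\cup y$ and $S'\cup y$. Its value at $S\cup y$ is $7$ if $s\in I$ and is $8$ otherwise, and likewise for $S'\cup y$ and $t$.
\end{sublemma}

For sets avoiding $b'$, this follows from Lemma~\ref{hide}. Sets avoiding $b$ are symmetric. If $Z$ contains both elements, then $m'_I(Z)=r_{N_I}(Z-b')+1$. When (\ref{min}) is evaluated at a set containing $b$, the term for a join $x_v\cup y$ is at least that for $x_v\cup T$, and the term for a join $K\cup y$ is at least $7$. So $r_{N_I}(Z-b')=r_{N_\emptyset}(Z-b')$, and \ref{indep} follows.

Let $r$ agree with $m'_\emptyset$ except that $r(S\cup y)=7$. No square contains both $S\cup y$ and $S'\cup y$, so on each square $r$ agrees with $m'_\emptyset$ or with $m'_{V(G)}$. Hence $r$ is the rank function of a matroid $M_G$ on $E'$. Let $B'_0=\{b,b'\}$. For every $X\subseteq A$, vertex $v$, and block $K\subseteq A$, we have
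\begin{gather*}
r(X\cup B'_0)=r_{N_A}(X)+2,\qquad r(A_0)=3,\qquad r(A)=6,\qquad r(T)=5,\\
r(A_0\cup T)=r(x_v\cup T)=7,\qquad r(K\cup T)=r(E')=8.
\end{gather*}
Thus $(A_0,B'_0)$ is a matched pair of dimension one and codimension two with respect to $(A,T)$.

\begin{sublemma}
\label{path}
This pair has a meet extension if and only if $s$ and $t$ lie in different components of $G$.
\end{sublemma}

If they do, and $I$ is the vertex set of the component containing $s$, then $r=m'_I$, and $N'_I$ is a witness. Conversely, let $N$ be a witness. By Lemma~\ref{sides}, $N|A=N_A$, and $r_N=r-1$ on all sets containing $B'_0$, $S$, or $S'$. In particular, $r_N(S\cup y)=6$ and $r_N(S'\cup y)=7$. Suppose that $x_v\subseteq K$ and $r_N(K\cup y)\le6$. Submodularity applied to $K\cup y$ and $x_v\cup T$ gives $r_N(x_v\cup y)\le5$. Hence $r_N(K'\cup y)\le6$ for every block $K'$ containing $x_v$. Repeating this along a path from $s$ to $t$ would give $r_N(S'\cup y)\le 6$. Thus \ref{path} holds.

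Now let $G$ be a path from $s$ to $t$ with more than $2n$ edges. Then the pair has no meet extension in $M_G$. A set $Z$ with $|Z|\le n$ avoids the thin block $K$ of some edge $g$. For sets avoiding $K$, the terms of (\ref{min}) that arise from $K$ are redundant in both $N_A$ and $N_\emptyset$. So $M_G$ and $M_{G\ba g}$ have the same restriction to $A_0\cup B'_0\cup Z$. By \ref{path}, the pair has a meet extension in $M_{G\ba g}$, and hence in this restriction. For larger $j$ and $c$, apply Lemma~\ref{pad} repeatedly to both $M_G$ and $M_{G\ba g}$.
\end{proof}

If $G$ has three components, with $s$ and $t$ in different ones, then there are two choices of $I$ above, and they give different witnesses. So the uniqueness in Theorem~\ref{one} does not carry over to codimension two.

\begin{proof}[Proof of Theorem~\ref{hard}]
We begin with the upper bounds. The problem is in NP, because a witness has no more independent sets than $M$ and can be checked in polynomial time.

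Suppose $j=1$. By Crapo's correspondence between single-element extensions and modular cuts~\cite{crapo}, a meet extension exists if and only if the modular cut generated by $\cl(A_0)$ and $\cl(B_0)$ does not contain $\cl(\emptyset)$. This cut can be computed in polynomial time, as $M$ has no more flats than independent sets.

If $c=1$, then the condition of Theorem~\ref{one} can be checked one circuit at a time. Suppose $c=2$. Replacing $Z\cap A$ and $Z\cap B$ by their closures in $M|A$ and $M|B$ preserves inclusions, and it does not change $\alpha(Z)$, $\beta(Z)$, $\cl(Z)$, or the component of $\Gamma$ containing $Z$. Only polynomially many sets remain, so the conditions of Theorem~\ref{two} can be checked in polynomial time. This proves (i).

For hardness, by Lemma~\ref{pad}, we may take $c=3$ and $j\in\{1,2\}$. The matroids $M_\Pi$ have rank $7+j$, and their independent sets can be listed from the scheme in logarithmic space. So we may use the criterion in Lemma~\ref{encode}.

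To prove (ii), let $G$ have a distinguished vertex $t$, and let each vertex $v$ have a {\it threshold} $\theta(v)$ in $\{0,1,2\}$. Call a set $I$ of vertices {\it closed} if it contains every vertex $v$ that has at least $\theta(v)$ neighbours in $I$. Take $j=1$. Let $B$ have one node $y$ and no blocks. Let $A$ be based on $G$, with $2-\theta(v)$ thick blocks through each $x_v$, and let $\Pi$ consist of the marks that these blocks form with $y$. Add one more thick block through $x_t$, whose mark is not in $\Pi$.

If $\sim$ is admissible and $\Pi(\sim)=\Pi$, then (A1) and (A2) show that $\{v:x_v\sim y\}$ is closed and avoids $t$. Conversely, let $I$ be closed and avoid $t$. Relate $y$ to the nodes $x_v$ with $v\in I$, to the thin blocks containing these nodes, and to the thick blocks whose marks are in $\Pi$. If $v\notin I$, then at most $(\theta(v)-1)+(2-\theta(v))=1$ block through $x_v$ is related to $y$. So the relation is admissible. Therefore a meet extension exists if and only if some closed set avoids $t$.

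The following problem is P-complete~\cite{cook}. We are given a set of variables, some of them initial, together with rules, each having two premises and one conclusion, and we ask whether a variable $t$ can be derived. From an instance, build $G$ as follows. Each variable is a vertex, with threshold $0$ if it is initial and $1$ otherwise. Each rule is a vertex of threshold $2$. An {\it arrow} from $u$ to $v$ consists of three new vertices: two of threshold $1$ that are adjacent to $u$, and one of threshold $2$ that is adjacent to these two and to $v$. Add an arrow to each rule from each of its premises, and an arrow from each rule to its conclusion.

A closed set that contains the tail of an arrow contains the three vertices of that arrow. Hence every closed set contains all derivable variables. On the other hand, we obtain a closed set by taking the derivable variables, the rules with both premises derivable, and the vertices of all arrows whose tails are among these. So some closed set avoids $t$ exactly when $t$ is not derivable. As P is closed under complementation, (ii) follows.

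To prove (iii), let $G$ have distinct vertices $s$ and $t$. Call a set $I$ of vertices {\it good} if $s\in I$, $t\notin I$, and the {\it cut edges}, those with exactly one end in $I$, form a matching. Take $j=2$. Let $A$ be based on $G$, with thick blocks $S_1$ and $S_2$ through $x_s$ and $S_3$ through $x_t$. Let $B$ have nodes $y$ and $z$, the thin block $L=y\cup z$, and thick blocks $T_1$ and $T_2$ through $z$. Let $\Pi$ consist of all sets $x_v\cup T_i$, all sets $S_i\cup z$, and the two sets $S_1\cup y$ and $S_2\cup y$.

Suppose that $\sim$ is admissible and $\Pi(\sim)=\Pi$. For every $v$, (A2) gives $x_v\sim z$, and then (A1) gives $x_v\sim L$. Let $I=\{v:x_v\sim y\}$. Then $s\in I$ by (A2), and $t\notin I$ by (A1). Let $K$ be the block of an edge $uv$ with $u\in I$ and $v\notin I$. Then $K\sim y$ by (A1), and (A3) applied to $x_v\subseteq K$ and $y\subseteq L$ gives $K\sim L$. By (A2), no two cut edges share a vertex. Hence $I$ is good.

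Conversely, given a good set $I$, relate
\begin{itemize}
\item $z$ to every node and block of $A$;
\item every block of $B$ to every node of $A$;
\item $y$ to the nodes $x_v$ with $v\in I$ and to the blocks containing them; and
\item $L$ to the blocks of the cut edges.
\end{itemize}
Then $\Pi(\sim)=\Pi$, and (A1) and (A4) are clear. If $v\notin I$, then every block through $x_v$ that is related to $y$ belongs to a cut edge. This gives (A3). As the cut edges form a matching, it also gives (A2) for blocks of $A$. Two blocks of $B$ meet in $z$ and are not both related to any block, so (A2) holds for them too. Thus a meet extension exists if and only if $G$ has a good set.

Deciding whether a good set exists is the two-terminal form of the matching-cut problem, which Chv\'atal~\cite{chvatal} showed to be NP-complete. For completeness, we give a reduction to this form from the $2$-colouring problem for $3$-uniform hypergraphs, which is NP-complete~\cite{lovasz}. Take disjoint large cliques $H_0$ and $H_1$, and $H_v$ and $\overline{H}_v$ for each vertex $v$ of the hypergraph. Choose $s\in H_1$ and $t\in H_0$. The {\it tests} are the triples $(H_0,H_v,\overline{H}_v)$ and $(H_1,H_v,\overline{H}_v)$ for each $v$, and one triple $(\overline{H}_u,H_v,H_{v'})$ for each hyperedge $\{u,v,v'\}$. For each test $(H,H',H'')$, join a vertex of $H$ to a vertex of $H'$ and to a vertex of $H''$, using three vertices that no other test uses.

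A good set cannot split a clique with at least three vertices. A union of our cliques that contains $H_1$ and avoids $H_0$ is good if and only if no test $(H,H',H'')$ has both $H'$ and $H''$ on the opposite side of the cut from $H$. The first two kinds of test say that $H_v$ and $\overline{H}_v$ lie on opposite sides. The third kind then says that $H_u$, $H_v$, and $H_{v'}$ do not all lie on one side. So a good set exists exactly when the hypergraph is $2$-colourable, and (iii) follows.
\end{proof}

\end{document}
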